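\documentclass[nofootinbib,aps,secnumarabic,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dett}{\operatorname{det}_{2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\title{Convergent effective field theory for one- and two-band superfluid Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an effective field theory for the pair field $\Psi$ of a superfluid Fermi gas without assuming that this field varies slowly. The fermion determinant is expanded in a single operator, built from the first derivatives of $\Psi$ and from $\Delta^{2}-|\Psi|^{2}$, where $\Delta$ is the bulk gap. For space- and time-dependent fields with $|\Psi|\leq\Delta$, the expansion of the real part of the action converges and all its terms are nonnegative. For static fields, a reweighting of the terms up to order $N$ gives an explicit polynomial functional. It reproduces the Bogoliubov--de Gennes excess free energy with a relative error of at most $8/(N-2)$. This bound holds for arbitrarily steep profiles, throughout the BCS-BEC crossover, and down to $T=0$. At $T>0$ the error is exponentially small in $N$. Analogous bounds cover fields that exceed $\Delta$, and no polynomial functional of the same degree has a better uniform rate. The theory and its error bounds are then extended to two-band superfluids.
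\end{abstract}
\maketitle

\section{Introduction}

Vortices and solitons have been observed in strongly interacting atomic Fermi gases \cite{Zwierlein,Ku}. Their standard microscopic description in the crossover from the BCS regime to the Bose-Einstein condensate (BEC) regime is the Bogoliubov--de Gennes (BdG) theory \cite{Review}. This theory requires the whole quasiparticle spectrum for each configuration of the pair field $\Psi$. There is therefore a long-standing interest in explicit functionals of $\Psi$ alone.

The Ginzburg--Landau (GL) functional \cite{Gorkov,SadeMelo} and its extension in powers of $1-T/T_{c}$ \cite{Shanenko} rely on a small amplitude. Gradient expansions avoid this restriction. They were first developed for weak-coupling superconductors \cite{Werthamer}, where higher orders are also known \cite{Kosztin,Bartosch}. Klimin, Tempere, Lombardi and Devreese \cite{KTLD} obtained such an effective field theory (EFT) for one- and two-band Fermi gases at arbitrary coupling and temperature, keeping all powers of $\Psi$ and up to two derivatives. Its remaining assumption is that $\Psi$ changes little over the size of a pair. On the BCS side at low temperature, however, the healing length is comparable to the pair size \cite{Levrouw}, so that a vortex core offers no small parameter. This is also where Ref.~\cite{KTLD} finds significant deviations from BdG results. Simonucci and Strinati derived local and nonlocal gap equations by coarse graining the BdG equations \cite{LPDA,NLPDA}. Their accuracy is likewise assessed by numerical comparison.

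Controlled derivations of a pair-field functional exist in limiting regimes. The GL theory has been derived rigorously for $T\rightarrow T_{c}$ \cite{FHSS}, recently also for critical points that are not minima \cite{FHO}, and the Gross-Pitaevskii theory has been derived at low density \cite{HS}. Lower bounds on the free energy or the action are known as well \cite{BLS,Lehmann,Deuchert}. They identify the minimum or constrain states of low energy, but they do not approximate the functional to a prescribed accuracy. Chebyshev expansions in the BdG Hamiltonian \cite{Covaci,Nagai} can be made arbitrarily accurate on a lattice. The order they need grows with the ratio of the bandwidth to the gap, which is infinite for a continuum gas.

Here we remove the assumption of slow variation from the theory of Ref.~\cite{KTLD}. We obtain a sequence of explicit functionals $\cF^{[N]}$, polynomial of degree $2N$ in the pair field. If $\cF$ is the BdG free energy measured from the uniform state with gap $\Delta$, then
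\begin{equation}
\left|\cF^{[N]}-\cF\right|\leq\frac{8}{N-2}\,\cF\qquad\text{for }|\Psi|\leq\Delta .
\label{intro}
\end{equation}
The constant is independent of the temperature, the coupling, the volume and the gradients of $\Psi$. The full result, Eq.~(\ref{main}), allows any amplitude and gives exponential convergence at $T>0$. The uniform rate $1/N$ is optimal. For time-dependent fields we find a convergent series of nonnegative terms for the real part of the action. To our knowledge, no earlier pair-field expansion has a relative error that tends to zero uniformly over the superfluid phase.

Several ingredients are borrowed. Diakonov, Petrov and Pobylitsa expanded the logarithm of the squared Dirac operator to obtain their ``interpolation formula'' for chiral fields of constant modulus \cite{DPP}. Our expansion is its analog for a pair field of variable modulus. The squared BdG Hamiltonian was used in Refs.~\cite{BLS,Kosztin}. Choosing a uniform reference medium so that a Neumann series converges is a standard device for composite materials \cite{Moulinec}. The contributions of the present work are the positivity at all orders, the functionals $\cF^{[N]}$, and their error bounds.

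The paper is organized as follows. Section~\ref{one} treats a single band. We derive the expansion in subsection~\ref{deriv} and prove the error bounds in subsection~\ref{error}. Uniform fields and the optimality of the rate are considered in subsection~\ref{thermo}, and vortices and solitons in subsection~\ref{vortex}. Section~\ref{two} treats two bands, and Sect.~\ref{concl} contains the conclusions.

\section{Convergent effective field theory for superfluid Fermi gases\label{one}}

\subsection{Derivation of the effective functional\label{deriv}}

\subsubsection{Functional integral formalism}

We consider fermions with two spin states and a contact interaction $g$, in a periodic box of volume $V$. The units are $\hbar=k_{B}=2m=1$, and $\beta=1/T$. The one-particle Hamiltonians are $h_{\sigma}=-\nabla^{2}-\mu_{\sigma}$, with $\mu_{\uparrow,\downarrow}=\mu\pm\zeta$ and eigenvalues $\xi_{\bk\sigma}$. After the Hubbard-Stratonovich transformation and the integration over the fermions \cite{SadeMelo,KTLD}, the action measured from the free gas is
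\begin{equation}
S_{eff}=-\frac{1}{g}\int_{0}^{\beta}\!d\tau\!\int\!d\br\,|\Psi|^{2}-\Tr\ln\left(1+\bP\bL_{0}^{-1}\right).
\label{Seff}
\end{equation}
Here $\bL_{0}=\partial_{\tau}+\bH_{0}$ acts on functions antiperiodic in $\tau$, and
\begin{equation}
\bH_{0}=\begin{pmatrix}h_{\uparrow}&0\\0&-h_{\downarrow}\end{pmatrix},\qquad
\bP=\begin{pmatrix}0&-\Psi\\-\bar{\Psi}&0\end{pmatrix}.
\end{equation}
Throughout the paper $\Psi(\br,\tau)$ is periodic and Lipschitz continuous, and $\bar{\Psi}$ is its complex conjugate. The Lipschitz constant is arbitrary.

The only ultraviolet divergence in (\ref{Seff}) is in the coefficient of $\int|\Psi|^{2}$. We regularize it by keeping the Matsubara frequencies $\omega_{n}=(2n+1)\pi T$ with $|\omega_{n}|<\omega_{c}$. As $\omega_{c}\rightarrow\infty$, $g$ is tuned so that
\begin{equation}
\cA(w)=-\frac{1}{g}-\frac{T}{2V}\sum_{n,\bk,\sigma}\frac{1}{\omega_{n}^{2}+\xi_{\bk\sigma}^{2}+w}
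\label{A}
\end{equation}
has a finite limit, which is fixed by the scattering length $a_{s}$. For $\zeta=0$ and $V\rightarrow\infty$ this limit is
\begin{equation}
\cA(w)=-\frac{1}{8\pi a_{s}}-\int_{\bk}\left(\frac{\tanh(\beta E_{\bk}/2)}{2E_{\bk}}-\frac{1}{2k^{2}}\right),
\end{equation}
where $E_{\bk}=(\xi_{\bk}^{2}+w)^{1/2}$ and $\int_{\bk}=\int d\bk/(2\pi)^{3}$. We also set $\Omega_{s}(w)=\int_{0}^{w}\cA(w')dw'$. In a balanced gas $\Omega_{s}$ is the saddle-point potential, and $\cA=0$ is the gap equation.

\subsubsection{Expansion around a reference amplitude}

We fix a reference amplitude $\Delta>0$, which need not solve the gap equation. No reference phase is chosen. The operator $\bL=\bL_{0}+\bP$ satisfies
\begin{equation}
\bL^{\dag}\bL=\bB-\bW,\qquad\bB=-\partial_{\tau}^{2}+\bH_{0}^{2}+\Delta^{2},
\label{square}
\end{equation}
where
\begin{align}
\bW&=\begin{pmatrix}u&v\\v^{\dag}&u\end{pmatrix},\qquad u=\Delta^{2}-|\Psi|^{2},\label{W}\\
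v&=h_{\uparrow}\Psi-\Psi h_{\downarrow}-(\partial_{\tau}\Psi)\nonumber\\
&=-\nabla\cdot(\nabla\Psi)-(\nabla\Psi)\cdot\nabla-2\zeta\Psi-(\partial_{\tau}\Psi).
\label{v}
\end{align}
In (\ref{v}) the expressions in parentheses are multiplication operators. Our expansion variable is
\begin{equation}
\bY=\bB^{-1/2}\,\bW\,\bB^{-1/2}.
\end{equation}
Appendix~\ref{appA} shows that $\bY$ is a self-adjoint Hilbert-Schmidt operator, and that
\begin{align}
\operatorname{Re}S_{eff}&=\beta V\Omega_{s}(\Delta^{2})-\cA(\Delta^{2})\int_{0}^{\beta}\!d\tau\!\int\!d\br\,u\nonumber\\
&\quad+\frac{1}{2}\Tr\left[-\ln(1-\bY)-\bY\right].
\label{exact}
\end{align}
This identity is exact, and its last term contains no cutoff. Both sides equal $+\infty$ if the fermion determinant vanishes.

Suppose now that $|\Psi|\leq\Delta$, which can always be arranged by the choice of $\Delta$. Then $u\geq0$. From (\ref{square}),
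\begin{align}
\bB-\bW&=\bL^{\dag}\bL\geq0,\nonumber\\
\bB+\bW&=(\bL_{0}-\bP)^{\dag}(\bL_{0}-\bP)+2u\geq0.
\label{pm}
\end{align}
Hence $-1\leq\bY\leq1$, however fast $\Psi$ varies. Only finitely many eigenvalues of $\bY$ lie outside $[-\frac12,\frac12]$, and the others are square summable. The logarithm in (\ref{exact}) can therefore be expanded under the trace.

Even powers of $\bY$ have nonnegative traces. The same is true for odd $p\geq3$. To see this, split $\bY=\bY_{u}+\bY_{v}$ into its diagonal and off-diagonal Nambu parts. The operator $\bY_{v}^{p}$ is off-diagonal, so its trace vanishes, and
\begin{equation}
\Tr\bY^{p}=p\int_{0}^{1}ds\,\Tr\left[\bY_{u}(\bY_{v}+s\bY_{u})^{p-1}\right].
\label{odd}
\end{equation}
Here $\bY_{u}\geq0$, and the second factor is an even power of a self-adjoint operator. The integrand is thus nonnegative. We conclude that \emph{for every field with $|\Psi|\leq\Delta$,}
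\begin{align}
\operatorname{Re}S_{eff}&=\beta V\Omega_{s}(\Delta^{2})-\cA(\Delta^{2})\int_{0}^{\beta}\!d\tau\!\int\!d\br\,u\nonumber\\
&\quad+\sum_{p=2}^{\infty}\frac{\Tr\bY^{p}}{2p},\qquad\Tr\bY^{p}\geq0.
\label{series}
\end{align}
The truncations are lower bounds that increase to the exact value. Each of them is invariant under a global change of the phase of $\Psi$.

The imaginary part can be reached with the same operator. Let $\bL_{s}$ and $\bY_{s}$ correspond to the field $s\Psi$, and put $\bK=\bP\bL_{0}^{-1}$. Odd powers of $\bK$ are off-diagonal, so Taylor's formula gives
\begin{equation}
S_{eff}=S^{(2)}+\int_{0}^{1}ds\,s^{3}\Tr\left[\bK^{4}\bL_{0}\bL_{s}^{-1}\right],
\label{phase}
\end{equation}
provided that $\bL_{s}$ is invertible for $0\leq s\leq1$. Here $S^{(2)}$ is the known part of (\ref{Seff}) quadratic in $\Psi$ \cite{SadeMelo}. Under this proviso $\bL_{0}-s\bP=\sigma_{3}\bL_{s}\sigma_{3}$ is invertible too. Equation (\ref{pm}) and continuity in $s$ then give $\max_{s}\|\bY_{s}\|<1$, so that
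\begin{equation}
\bL_{0}\bL_{s}^{-1}=\bL_{0}\bB^{-1/2}\sum_{p=0}^{\infty}\bY_{s}^{p}\;\bB^{-1/2}\bL_{s}^{\dag}
\end{equation}
converges in norm. Since $\bK^{4}$ is of trace class, substitution in (\ref{phase}) gives a geometrically convergent series for the full complex action. Its ratio depends on the field.

\subsubsection{Effective free-energy functional}

From now on $\Psi$ is static. Then $\bL^{\dag}\bL=\omega_{n}^{2}+\bH^{2}$ at each frequency, where $\bH=\bH_{0}+\bP$ is the BdG Hamiltonian. The determinants at $\pm\omega_{n}$ are complex conjugate, so the action is real. The quantity $\Omega=TS_{eff}$ is the BdG free energy, whose stationary points are the self-consistent BdG solutions. Equation (\ref{exact}) becomes
\begin{align}
\Omega&=V\Omega_{s}(\Delta^{2})-\cA(\Delta^{2})\int d\br\,u+\cF,\label{Omega}\\
\cF&=T\sum_{n\geq0}\Tr\left[\bY_{n}^{2}\,\chi(\bY_{n})\right],\label{F}\\
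\chi(y)&=\frac{-\ln(1-y)-y}{y^{2}}=\int_{0}^{1}\frac{t\,dt}{1-ty}.\label{chi}
\end{align}
Here $\bY_{n}$ is $\bY$ with $\bB$ replaced by $\varepsilon_{n}^{2}+\bH_{0}^{2}$, where $\varepsilon_{n}^{2}=\omega_{n}^{2}+\Delta^{2}$. At $T=0$, $T\sum_{n\geq0}$ stands for $\int_{0}^{\infty}d\omega/2\pi$. When $\zeta=0$ and $\Delta$ is the bulk gap, $\cF$ is exactly the excess of $\Omega$ over the uniform state. We write
\begin{equation}
\cF_{p}=\frac{T}{p}\sum_{n\geq0}\Tr\bY_{n}^{p}.
\end{equation}
The argument leading to (\ref{series}) applies at each frequency. For $|\Psi|\leq\Delta$ and $T\geq0$ we thus have $\cF=\sum_{p\geq2}\cF_{p}$ with $\cF_{p}\geq0$.

This series can be slow at low temperature. Moreover, self-consistent profiles can exceed the bulk gap, for example through Friedel oscillations. We therefore allow $|\Psi|\leq M$ with any $M\geq\Delta$, and adapt the expansion to the spectrum of $\bY_{n}$.

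We first locate this spectrum, dropping the index $n$. For a normalized spinor $\phi$, let $s=\|\bH_{0}\phi\|$. Since $\|\bP\|\leq M$, the norm $\|\bH\phi\|$ lies between $\max(s-M,0)$ and $s+M$. The expectation values of $1-\bY$ are the ratios $(\omega^{2}+\|\bH\phi\|^{2})/(\varepsilon^{2}+s^{2})$. They consequently lie between $\rho(-\max(s,M))$ and $\rho(s)$, where
\begin{equation}
\rho(x)=\frac{\omega^{2}+(x+M)^{2}}{\varepsilon^{2}+x^{2}}.
\label{rho}
\end{equation}
The equation $\rho(x)=1-y$ has a real root $x$ only if
\begin{equation}
\varepsilon^{2}y^{2}+(M^{2}-\Delta^{2})y-M^{2}\leq0.
\label{window}
\end{equation}
The spectrum of $\bY$ is therefore contained in $[c-d,c+d]$, with
\begin{equation}
c=\frac{\Delta^{2}-M^{2}}{2\varepsilon^{2}},\quad
d=\frac{\sqrt{(M^{2}+\Delta^{2})^{2}+4\omega^{2}M^{2}}}{2\varepsilon^{2}}.
\label{cd}
\end{equation}
This interval contains zero. It does not depend on $\mu$, on $\zeta$, or on the gradients of $\Psi$. Evaluating the polynomial in (\ref{window}) at $y=1$ gives $(1-c)^{2}-d^{2}=\omega^{2}/\varepsilon^{2}$. For $\omega>0$ we can thus define $\theta>0$ by
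\begin{equation}
\cosh\theta=\frac{1-c}{d},\qquad\sinh\theta=\frac{\omega}{\varepsilon d}.
\label{theta}
\end{equation}

Next, we substitute $y=c+d\cos\varphi$ and $1/t=c+d\cosh\vartheta$ in (\ref{chi}), and use
\[
\frac{\sinh\vartheta}{\cosh\vartheta-\cos\varphi}=1+2\sum_{j\geq1}e^{-j\vartheta}\cos j\varphi .
\]
This gives an expansion in the Chebyshev polynomials $\mathsf{T}_{j}$:
\begin{align}
\chi(y)&=\sum_{j\geq0}\chi_{j}\,\mathsf{T}_{j}\!\left(\frac{y-c}{d}\right),\nonumber\\
\chi_{j}&=(2-\delta_{j0})\int_{\theta}^{\infty}\frac{e^{-j\vartheta}\,d\vartheta}{(c+d\cosh\vartheta)^{2}}.
\label{chij}
\end{align}
The effective functional of order $N$ is defined by truncation:
\begin{equation}
\cF^{[N]}=T\sum_{n\geq0}\sum_{j=0}^{N-2}\chi_{j}(\omega_{n})\Tr\left[\bY_{n}^{2}\,\mathsf{T}_{j}\!\left(\frac{\bY_{n}-c_{n}}{d_{n}}\right)\right].
\label{FN}
\end{equation}
It is a polynomial of degree $2N$ in $\Psi,\bar{\Psi}$. It contains the same traces as $\cF_{2},\dots,\cF_{N}$, with weights that depend only on $\omega_{n}/\Delta$ and $M/\Delta$. No operator that depends on $\Psi$ has to be diagonalized or inverted.

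For $\zeta=0$ and $V\rightarrow\infty$, all kernels are elementary at each frequency. Let $b_{n}=(\varepsilon_{n}^{2}+h^{2})^{-1}$. Since $v=h\Psi-\Psi h$, the traces involve only $b_{n}$, $hb_{n}$ and $h^{2}b_{n}=1-\varepsilon_{n}^{2}b_{n}$. These follow from the kernel of $(h-i\varepsilon_{n})^{-1}=hb_{n}+i\varepsilon_{n}b_{n}$, which is
\begin{equation}
G_{n}(R)=\frac{\exp\left(-R\sqrt{-\mu-i\varepsilon_{n}}\right)}{4\pi R},\quad R=|\br-\br'|,
\end{equation}
where the root has a positive real part. By Parseval's identity, the kernel of $b_{n}$ at $R=0$ equals $\int|G_{n}|^{2}d\br$. Expanding the two commutators in $\tr(b_{n}vb_{n}v^{\dag})$, where $\tr$ is the spatial trace, then gives
\begin{align}
\cF_{2}&=\iint d\br\,d\br'\Big[J(R)\,|\Psi(\br)-\Psi(\br')|^{2}\nonumber\\
&\qquad\qquad\qquad+I(R)\,u(\br)u(\br')\Big],\label{F2}\\
J&=T\sum_{n\geq0}|G_{n}|^{2},\qquad I=T\sum_{n\geq0}\frac{(\operatorname{Im}G_{n})^{2}}{\varepsilon_{n}^{2}}.\nonumber
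\end{align}
The next term is
\begin{align}
\cF_{3}=T\sum_{n\geq0}\tr\Big[&\tfrac{2}{3}(b_{n}u)^{3}\nonumber\\
&+b_{n}u\,\big(b_{n}vb_{n}v^{\dag}+b_{n}v^{\dag}b_{n}v\big)\Big].
\end{align}
If every $\cF_{p}$ is expanded to second order in gradients, the sum over $p$ returns the static functional of Ref.~\cite{KTLD} (Appendix~\ref{appB}).

\subsection{Error bounds\label{error}}

We introduce
\begin{equation}
\Lambda=\frac{M^{2}+\Delta^{2}}{2\Delta},\qquad a(\omega)=\frac{\sqrt{\omega^{2}+\Lambda^{2}}-\omega}{\Lambda}.
\end{equation}
We also set $\lambda=1$ if $M=\Delta$, and $\lambda=1+2M^{2}/(3\Delta^{2})$ if $M>\Delta$. The main result of this work is the following. \emph{For all $T\geq0$, $\mu$, $\zeta$, $V$ and $N\geq3$, and for every static field with $|\Psi|\leq M$,}
\begin{align}
&\left|\cF^{[N]}-\cF\right|\leq r_{N}\cF_{2}\leq\lambda\,r_{N}\cF,\label{main}\\
&r_{N}=\min\Bigg\{\frac{8\Lambda}{(N-2)\Delta},\;4\sum_{j\geq N-1}\frac{a(\pi T)^{j}}{j}\Bigg\}.\label{rN}
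\end{align}
For $M=\Delta$ we have $\Lambda=\Delta$, and (\ref{intro}) follows.

To prove (\ref{main}), we first bound the error at a single frequency. Since $M\leq\Lambda$, the square root in (\ref{cd}) is at most $2\Lambda\varepsilon$. Hence $d\leq\Lambda/\varepsilon$, and (\ref{theta}) gives $\sinh\theta\geq\omega/\Lambda$. Equivalently, $e^{-\theta}\leq a(\omega)$. The denominator in (\ref{chij}) is at least one, so
\begin{equation}
0<\chi_{j}\leq\frac{2a(\omega)^{j}}{j}\qquad(j\geq1).
\label{chibound}
\end{equation}
With $|\mathsf{T}_{j}|\leq1$ on $[-1,1]$ and the notation $z(\omega_{n})=\Tr\bY_{n}^{2}$, we obtain
\begin{equation}
\left|\cF^{[N]}-\cF\right|\leq\sum_{j\geq N-1}\frac{2}{j}\;T\sum_{n\geq0}a(\omega_{n})^{j}z(\omega_{n}).
\label{step}
\end{equation}
The function $a$ is decreasing, and $T\sum_{n\geq0}z(\omega_{n})=2\cF_{2}$. This proves the first inequality in (\ref{main}) with the second entry of (\ref{rN}).

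To obtain the first entry, we show that $z$ cannot concentrate at low frequency. In the plane-wave basis,
\begin{equation}
z(\omega)=\sum_{i,l}\frac{|\bW_{il}|^{2}}{(\omega^{2}+E_{i}^{2})(\omega^{2}+E_{l}^{2})},
\end{equation}
where $E_{i}^{2}\geq\Delta^{2}$ are the eigenvalues of $\bH_{0}^{2}+\Delta^{2}$. The matrix $\bW$ does not depend on $\omega$. The logarithmic derivative of each term therefore lies between $-2/\Delta$ and $0$. It follows that $z(\omega_{n})\geq z(\omega_{0})e^{-4\pi Tn/\Delta}$, and so
\begin{equation}
2\cF_{2}\geq\frac{T\,z(\omega_{0})}{1-e^{-4\pi T/\Delta}}\geq\frac{\Delta}{4\pi}z(\omega_{0})\geq\frac{\Delta}{4\pi}z(\omega_{n}).
\label{zbound}
\end{equation}
At $T=0$ the same final bound follows by integrating $z(\omega)\geq z(0)e^{-2\omega/\Delta}$.

The function $a^{j}$ is convex, and the $\omega_{n}$ are the midpoints of consecutive intervals of length $2\pi T$. Hence, for $j\geq2$,
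\begin{equation}
T\sum_{n\geq0}a(\omega_{n})^{j}\leq\int_{0}^{\infty}\frac{d\omega}{2\pi}\,a(\omega)^{j}=\frac{\Lambda}{2\pi}\frac{j}{j^{2}-1}.
\label{abound}
\end{equation}
Inserting (\ref{zbound}) and (\ref{abound}) in (\ref{step}) gives
\begin{equation}
\left|\cF^{[N]}-\cF\right|\leq\frac{8\Lambda\cF_{2}}{\Delta}\sum_{j\geq N-1}\frac{1}{j^{2}-1}\leq\frac{8\Lambda\cF_{2}}{(N-2)\Delta}.
\end{equation}

It remains to show that $\cF_{2}\leq\lambda\cF$. For $M=\Delta$ this follows from $\cF_{p}\geq0$. In general, the polynomial in (\ref{window}) is nonnegative at $y=-M^{2}/\Delta^{2}$, so the spectrum of $\bY_{n}$ lies above this value. The function $\chi$ is increasing, and Jensen's inequality for the weight $2t\,dt$ gives $2\chi(-x)\geq(1+2x/3)^{-1}$ for $x\geq0$. Using this in (\ref{F}) completes the proof.

As an example, take $M=\Delta\leq\pi T$, which at weak coupling covers $T\gtrsim0.53\,T_{c}$. Then $a(\pi T)\leq\sqrt{2}-1$. The relative error is below $14\%$ for $N=4$, below $1.6\%$ for $N=6$, and below $0.2\%$ for $N=8$, for every profile.

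At $T>0$ the field equation also converges exponentially. We use $|\mathsf{T}_{j}'|\leq j^{2}$, $|y|\leq2d$ and (\ref{chibound}). The derivative of the omitted part of $y^{2}\chi(y)$ is then at most $r_{N}'|y|$ in modulus, where $r_{N}'=4\sum_{j\geq N-1}(j+1/j)\,a(\pi T)^{j}$. By the Cauchy-Schwarz inequality, the first variations satisfy
\begin{equation}
\left|\delta\cF^{[N]}-\delta\cF\right|\leq r_{N}'\Big[2\cF_{2}\;T\sum_{n\geq0}\Tr(\delta\bY_{n})^{2}\Big]^{1/2}.
\end{equation}

In the GL and BEC limits the single term (\ref{F2}) suffices. For $M=\Delta$ and $y_{0}=\sup_{n}\|\bY_{n}\|<1$, we have $\cF_{p}\leq y_{0}^{p-2}\cF_{2}$, and so $0\leq\cF-\cF_{2}\leq y_{0}\cF$. Equation (\ref{cd}) gives $y_{0}\leq\Delta/(\pi T)$, which is small near $T_{c}$. For $\zeta=0$ and $\mu<-\Delta$ we have $s\geq|\mu|$, and (\ref{rho}) gives $y_{0}\leq2\Delta/|\mu|$. This is small deep in the BEC regime.

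\subsection{Thermodynamic potential and optimality of the rate\label{thermo}}

For a uniform field in a balanced gas, $\sum_{p}\cF_{p}$ is the Taylor series of $V\Omega_{s}(w)$ around $w=\Delta^{2}$, starting at second order. In the BCS limit at $T=0$, with the density of states $N_{0}$ per spin,
\begin{equation}
\frac{\cF_{p}}{V}=\frac{N_{0}\Delta^{2}}{2p(p-1)}\left(\frac{u}{\Delta^{2}}\right)^{p}.
\end{equation}
At $\Psi=0$ these terms add up to the known condensation energy $N_{0}\Delta^{2}/2$. In contrast, the GL series in powers of $\Psi$ has the radius of convergence $\pi T$ when $\mu>0$.

Uniform fields also show that the rate in (\ref{intro}) cannot be improved. Take a fixed box with $T=\mu=\zeta=0$, and let $\Psi=x\Delta$ with $-1\leq x\leq1$. The scattering length is chosen so that $\Delta$ solves the gap equation. The frequency integral in (\ref{F}) gives
\begin{equation}
\cF=\sum_{\bk}\frac{\left(\sqrt{k^{4}+\Delta^{2}}-\sqrt{k^{4}+x^{2}\Delta^{2}}\right)^{2}}{2\sqrt{k^{4}+\Delta^{2}}}.
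\end{equation}
As $\Delta\rightarrow0$, the terms with $\bk\neq0$ contribute $O(\Delta^{4})$. Hence $\cF/\Delta\rightarrow(1+x^{2})/2-|x|$, uniformly in $x$.

Suppose that for each $\Delta$ some polynomial functional of degree $2N$, local or not, has a relative error of at most $r$ on all fields with $|\Psi|\leq\Delta$. Its restriction to the fields above yields a polynomial of degree $2N$ that approximates $|x|$ to within $r/2+o(1)$. By Bernstein's theorem \cite{Bernstein}, the best uniform error of such an approximation on $[-1,1]$ behaves as $0.2801\ldots/(2N)$ at large $N$. Therefore
\begin{equation}
r\geq\frac{0.28}{N}\qquad\text{for all sufficiently large }N.
\end{equation}
Thus (\ref{intro}) is optimal, up to its constant, among bounds that are uniform in all parameters. The example uses a finite box with a level at the chemical potential. Particular fields may converge faster.

\subsection{Vortices and solitons\label{vortex}}

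Let $\zeta=0$, and let $\Delta$ be the bulk gap. With $w=|\Psi|^{2}$, the gradient energy density of Ref.~\cite{KTLD} is
\begin{align}
&\tilde{\mathcal{C}}\,|\nabla\Psi|^{2}-\frac{\mathcal{E}}{w}(\nabla w)^{2},\nonumber\\
&\tilde{\mathcal{C}}=\frac{2}{3}\int_{\bk}k^{2}f_{2},\qquad\mathcal{E}=\frac{4w}{3}\int_{\bk}k^{2}\xi_{\bk}^{2}f_{4},
\label{KTLD}
\end{align}
where $f_{p}=T\sum_{n=-\infty}^{\infty}(\omega_{n}^{2}+E_{\bk}^{2})^{-p}$. At $T=0$, $f_{2}=1/(4E_{\bk}^{3})$ and $f_{4}=5/(32E_{\bk}^{7})$. For $\mu>0$ and $w\rightarrow0$ the integrals are dominated by the Fermi surface, and
\begin{equation}
w\,\tilde{\mathcal{C}}\rightarrow\frac{\mu^{3/2}}{12\pi^{2}},\qquad w\,\mathcal{E}\rightarrow\frac{\mu^{3/2}}{72\pi^{2}}.
\end{equation}
Since $(\nabla w)^{2}\leq4w|\nabla\Psi|^{2}$, the density (\ref{KTLD}) near a zero of $\Psi$ is asymptotically at least $\mu^{3/2}|\nabla\Psi|^{2}/(36\pi^{2}|\Psi|^{2})$. This is not integrable when $\Psi$ vanishes linearly on a line or a plane. At $T=0$ and $\mu>0$, which includes unitarity, the gradient expansion therefore assigns an infinite energy to a regular vortex or black soliton. The divergence can be avoided by freezing the coefficients at their bulk values \cite{Levrouw}, but this is a further approximation.

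For the same profiles $\cF_{2}$ is finite (Appendix~\ref{appA}), and (\ref{main}) applies without change. Because the bound is uniform in the field, it also survives minimization. Let $\mathcal{S}$ be any set of fields with $|\Psi|\leq M$, for instance a variational family of vortex pairs, vortex rings or solitons. If $\lambda r_{N}<1$, then
\begin{equation}
(1-\lambda r_{N})\inf_{\mathcal{S}}\cF\leq\inf_{\mathcal{S}}\cF^{[N]}\leq(1+\lambda r_{N})\inf_{\mathcal{S}}\cF.
\label{inf}
\end{equation}
If no amplitude bound is known for $\mathcal{S}$, one can minimize over its members with $|\Psi|\leq M=N^{1/5}\Delta$. Then $\lambda r_{N}=O(N^{-1/5})$, and these subsets increase to $\mathcal{S}$. The infima of $\cF^{[N]}$ thus converge to the BdG infimum over the whole of $\mathcal{S}$.

\section{Two-band Fermi superfluids\label{two}}

In a two-band superfluid a gradient expansion requires slow variation on the scale of both pair sizes. This is restrictive when the gaps are very different. We take the two-band model of Ref.~\cite{KTLD}, with balanced spins. Its static free energy is
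\begin{equation}
\Omega^{(2b)}=\sum_{j=1,2}\Omega_{j}[\Psi_{j}]-\varkappa\int d\br\left(\bar{\Psi}_{1}\Psi_{2}+\bar{\Psi}_{2}\Psi_{1}\right).
\label{O2b}
\end{equation}
Here $\Omega_{j}$ is the BdG free energy of band $j$, and $\varkappa$ is the Josephson coupling. We may take $\varkappa\geq0$, after changing the sign of $\Psi_{2}$ if necessary. The masses may differ, since (\ref{main}) does not involve the mass.

As reference amplitudes we choose a solution $\Delta_{1},\Delta_{2}>0$ of the uniform gap equations. With $\eta=\Delta_{2}/\Delta_{1}$, these read
\begin{equation}
\cA_{1}(\Delta_{1}^{2})=\varkappa\eta,\qquad\cA_{2}(\Delta_{2}^{2})=\varkappa/\eta .
\end{equation}
We apply (\ref{Omega}) to each band. The terms linear in $u_{j}$ add up to the density $\varkappa(\eta|\Psi_{1}|^{2}+|\Psi_{2}|^{2}/\eta-2\Delta_{1}\Delta_{2})$, which completes a square with the Josephson term. The excess of (\ref{O2b}) over the uniform state is therefore exactly
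\begin{align}
\cF^{(2b)}&=\cF^{(1)}[\Psi_{1}]+\cF^{(2)}[\Psi_{2}]\nonumber\\
&\quad+\varkappa\Delta_{1}\Delta_{2}\int d\br\left|\frac{\Psi_{1}}{\Delta_{1}}-\frac{\Psi_{2}}{\Delta_{2}}\right|^{2},
\label{F2b}
\end{align}
where $\cF^{(j)}$ is (\ref{F}) for band $j$.

We define $\cF^{(2b)[N]}$ by replacing each $\cF^{(j)}$ with (\ref{FN}). All three terms in (\ref{F2b}) are nonnegative. For $|\Psi_{j}|\leq M_{j}$, Eq.~(\ref{main}) thus gives
\begin{equation}
\left|\cF^{(2b)[N]}-\cF^{(2b)}\right|\leq\max_{j}\left(\lambda_{j}r_{N,j}\right)\cF^{(2b)}.
\label{main2}
\end{equation}
For $|\Psi_{j}|\leq\Delta_{j}$ the relative error is again at most $8/(N-2)$. This bound depends neither on the ratio of the gaps nor on $\varkappa$. In particular, it holds near the uncoupled critical temperature of the weaker band, where the two healing lengths can differ strongly \cite{KTLD}. The minimization estimate (\ref{inf}) carries over in the same way.

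\section{Conclusions\label{concl}}

We have replaced the gradient expansion of the pair-field action by a convergent expansion that does not require slow variation. For fields depending on space and imaginary time, the real part of the action is the increasing limit of the polynomial functionals in (\ref{series}). For static fields, the functionals (\ref{FN}) approximate the BdG excess free energy with the explicit relative error (\ref{main}). The error is exponentially small at $T>0$. It has the optimal uniform order $1/N$ down to $T=0$, also for vortex and soliton profiles on which the gradient expansion gives an infinite energy. The same accuracy holds for two-band superfluids, at any ratio of the gaps.

The results have definite limits. The error is measured against the fermion determinant, that is, against BdG theory, and the functional integral over $\Psi$ has not been performed. The functionals are nonlocal and cost more to evaluate than those of Ref.~\cite{KTLD}. At finite $N$ they are not exact for all uniform fields, so the gradient expansion remains more economical for very slow profiles. At $T=0$ the guaranteed accuracy requires large $N$. For time-dependent fields we have proved convergence but no uniform rate, and we have not treated the continuation to real time.

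\appendix

\section{Determinant identity\label{appA}}

We use the Schatten classes $\mathfrak{S}_{p}$, their H\"older inequality, and the regularized determinant $\dett(1+X)=\det[(1+X)e^{-X}]$ \cite{Simon}. The latter is continuous on $\mathfrak{S}_{2}$ and invariant under similarity transformations. It obeys
\begin{align}
&\dett[(1+X)(1+X')]\nonumber\\
&\qquad=\dett(1+X)\dett(1+X')\,e^{-\Tr XX'}.
\label{product}
\end{align}

In three dimensions $\bB^{-1/2}\in\mathfrak{S}_{3}$ and $\nabla\bB^{-1/2}\in\mathfrak{S}_{6}$, since in both cases the frequency sum leaves a momentum sum of terms $O(k^{-4})$. The coefficients in (\ref{W}) and (\ref{v}) are bounded, so $\bY\in\mathfrak{S}_{2}$. The same estimate with a frequency integral shows that $\cF_{2}<\infty$ at $T=0$.

Let $\Pi$ project on $|\omega_{n}|<\omega_{c}$. It commutes with $\bL_{0}$ and $\bB$. We work on its range, with $\bP_{c}=\Pi\bP\Pi$ and $\bK_{c}=\bP_{c}\bL_{0}^{-1}$. There $\bK_{c}\in\mathfrak{S}_{2}$ and $\bB^{-1}\in\mathfrak{S}_{1}$. The term of first order in (\ref{Seff}) has a vanishing Nambu trace, so the regularized $\Tr\ln$ is $\ln\dett(1+\bK_{c})$.

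Let $\bY_{c}$ be defined through (\ref{square}) with $\bP_{c}$ in place of $\bP$. With the bounded invertible operator $Z=\bL_{0}\bB^{-1/2}$,
\begin{equation}
1-\bY_{c}=Z^{\dag}(1+\bK_{c}^{\dag})(1+\bK_{c})Z .
\end{equation}
This is similar to $(1+\bK_{c}^{\dag})(1+\bK_{c})D$, where $D=ZZ^{\dag}=1-\Delta^{2}\bB^{-1}$. We apply (\ref{product}) twice, and use $\Tr\bK_{c}\bB^{-1}=0$ and $\Tr\bK_{c}^{\dag}\bK_{c}D=\Tr\bP_{c}^{2}\bB^{-1}$. The result is
\begin{align}
\dett(1-\bY_{c})&=\left|\dett(1+\bK_{c})\right|^{2}\det D\nonumber\\
&\quad\times\exp\Tr\left[\bB^{-1}(\Delta^{2}-\bP_{c}^{2})\right].
\label{detid}
\end{align}

The cutoff enters through the nonnegative operator
\[
X_{c}=\bB^{-1/2}\Pi\bP(1-\Pi)\bP\Pi\bB^{-1/2}.
\]
Indeed, $\bY_{c}=\Pi\bY\Pi+X_{c}$, and the exponent in (\ref{detid}) equals $\Tr(\Pi\bB^{-1}u)+\Tr X_{c}$. With the definition (\ref{A}),
\begin{align*}
\tfrac{1}{2}\ln\det D-\beta V\Delta^{2}/g&=\beta V\Omega_{s}(\Delta^{2}),\\
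\tfrac{1}{2}\Tr(\Pi\bB^{-1}u)+\frac{1}{g}\int u&=-\cA(\Delta^{2})\int u,
\end{align*}
where the integrals run over space and time. Hence (\ref{exact}) holds at finite cutoff, with $\bY_{c}$ in place of $\bY$ and an additional term $\frac12\Tr X_{c}$.

Finally, $\Tr X_{c}\rightarrow0$ as $\omega_{c}\rightarrow\infty$. Let $\Psi_{\mathbf{q}\nu}$ be the Fourier coefficients of $\Psi$. Then $\Tr X_{c}=\sum_{\mathbf{q},\nu}|\Psi_{\mathbf{q}\nu}|^{2}\sum'\bB^{-1}$, where the primed sum runs over the states that the frequency transfer $\pm\nu$ carries across the cutoff. For each Nambu component it contains at most $|\nu|/(2\pi T)$ frequencies, all within $|\nu|$ of $\pm\omega_{c}$. The momentum sum $\sum_{\bk}\bB^{-1}$ is bounded and tends to zero at large frequency. Since $\sum|\nu||\Psi_{\mathbf{q}\nu}|^{2}<\infty$, the claim follows by dominated convergence. Thus $\bY_{c}\rightarrow\bY$ in $\mathfrak{S}_{2}$, and the continuity of $\dett$ gives (\ref{exact}).

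\section{Limit of slowly varying fields\label{appB}}

As a check, we expand each $\cF_{p}$ formally to second order in gradients, for $\zeta=0$ and $V\rightarrow\infty$. No bound in the main text relies on this calculation.

Consider first the terms without $v$. If the $p$ propagators carry the momenta $\bk+\mathbf{Q}_{i}$, an integration by parts gives
\[
\int_{\bk}\prod_{i}b_{\bk+\mathbf{Q}_{i}}\simeq\int_{\bk}\Big[b^{p}-\frac{|\nabla_{\bk}b|^{2}}{6}b^{p-2}\sum_{i<j}(\mathbf{Q}_{i}-\mathbf{Q}_{j})^{2}\Big].
\]
A pair with $j-i=l$ produces $\nabla u^{l}\cdot\nabla u^{p-l}$ in real space, and $\sum_{i<j}l(p-l)=p^{2}(p^{2}-1)/12$. The gradient part of $\tr(bu)^{p}/p$ is therefore the integral over $\br$ and $\bk$ of
\[
-\frac{p(p^{2}-1)}{72}\,|\nabla_{\bk}b|^{2}(bu)^{p-2}(\nabla u)^{2}.
\]
We now use $\sum_{p\geq2}p(p^{2}-1)x^{p-2}=6/(1-x)^{4}$, together with $|\nabla_{\bk}b|^{2}=16k^{2}\xi_{\bk}^{2}b^{4}$ and $b/(1-bu)=(\omega_{n}^{2}+E_{\bk}^{2})^{-1}$. Summing over $p$, the frequencies and the two Nambu components gives the density $-\frac{4}{3}(\nabla w)^{2}\int_{\bk}k^{2}\xi_{\bk}^{2}f_{4}$.

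Terms with one factor $v$ have zero trace. In terms with two such factors, $v$ can be replaced by $-2i\bk\cdot\nabla\Psi$ and all factors commute. Their contribution to the integrand of $\Tr\bY_{n}^{p}/p$ is $\frac{4}{3}(p-1)(bu)^{p-2}b^{2}k^{2}|\nabla\Psi|^{2}$. The sum over $p$ and $n\geq0$ gives $\frac{2}{3}|\nabla\Psi|^{2}\int_{\bk}k^{2}f_{2}$. Both coefficients agree with (\ref{KTLD}).

\end{document}
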